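\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\title{Diversity maximization beyond doubling metrics: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In diversity maximization one selects $k$ points of a metric space that are as spread out as possible, often subject to a matroid constraint. Remote-clique, remote-star and remote-bipartition are three standard measures of spread. Polynomial time approximation schemes are known for all three in doubling metrics under a cardinality constraint and, by an unrelated method, for remote-clique with distances of negative type. Over general metrics such schemes are unlikely to exist.

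We determine where the boundary lies. Assuming the exponential time hypothesis, a class of metrics closed under subspaces and scaling admits a PTAS for these problems under matroid constraints if and only if, for every fixed margin, its balls shatter only sets of bounded size. The criterion is the same for the three measures and for every power $q\geq1$ of the distances. The algorithm is deterministic and needs no complexity assumption. It gives a PTAS for all three problems in $\ell_p$ spaces of \emph{unbounded dimension}, for every fixed $1\le p<\infty$, as well as in planar and minor-free metrics.

Separately, we obtain the optimal factor $1/2$ for remote-edge under exact quotas on any constant number of groups, which answers a question of Ansari et al.
\end{abstract}

\section{Introduction}

An instance of \emph{diversity maximization} consists of an $n$-point metric space $(X,d)$ and a matroid of rank $k\ge2$ on $X$, given by an independence oracle. The goal is a basis $T$ of largest diversity. The uniform matroid gives the classical cardinality constraint $|T|=k$. Partition matroids express quotas, such as the number of search results to be taken from each source. For a constant $q\geq1$, we consider the following diversity functions $\dv^q$.
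\begin{itemize}
\item \emph{Remote-clique}: $\cl^q(T):=\frac12\sum_{u,v\in T}d^q(u,v)$.
\item \emph{Remote-star}: $\st^q(T):=\min_{x\in T}\sum_{v\in T}d^q(x,v)$.
\item \emph{Remote-bipartition}: $\bp^q(T):=\min_{L\subseteq T,\,|L|=\lfloor k/2\rfloor}\sum_{u\in L,\,v\in T\setminus L}d^q(u,v)$.
\end{itemize}

Cevallos, Eisenbrand and Morell~\cite{CEM} gave a polynomial time approximation scheme (PTAS) for all three under a cardinality constraint, provided that the doubling dimension is bounded. They also gave evidence that some assumption on the metric is needed. Their algorithm rounds the bulk of the input to a constant number of locations. This is impossible for high-dimensional vectors, which are the typical data in applications. We therefore ask which property of a metric really decides whether a PTAS exists.

The answer is a form of VC-dimension. Let $0<\gamma\le1$. A set $A\subseteq X$ is \emph{$\gamma$-shattered} if there is a radius $r>0$ such that every $A'\subseteq A$ has a \emph{witness} $x\in X$ with
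\[
d(x,a)\le r\quad(a\in A'),\qquad d(x,a)\ge(1+\gamma)r\quad(a\in A\setminus A').
\]
Let $\sh_\gamma(X,d)$ be the largest size of a $\gamma$-shattered set. We call a class $\C$ of finite metric spaces \emph{tame} if $\sh_\gamma$ is bounded on $\C$ for each fixed $\gamma$.

Members of $\C$ may have irrational distances, so we must say how they are presented. We say that a problem \emph{admits a PTAS over $\C$} if for each $\eps>0$ there are an $\eta>0$ and a polynomial time algorithm with the following guarantee. It returns a $(1-\eps)$-approximation whenever its input is a rational metric $d'$ with $d\le d'\le(1+\eta)d$ for some $(X,d)\in\C$.

\begin{theorem}\label{thm:main}
Let $\C$ be a class of finite metric spaces closed under taking subspaces and scaling. Fix $q\ge1$ and one of remote-clique, remote-star and remote-bipartition.
\begin{enumerate}
\item[(a)] If $\C$ is tame, the problem admits a PTAS over $\C$ under arbitrary matroid constraints.
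\item[(b)] If $\C$ is not tame and the exponential time hypothesis (ETH) holds, the problem admits no PTAS over $\C$, even for partition matroids with two parts.
\end{enumerate}
\end{theorem}

\subsection*{Contributions of this paper}

\begin{enumerate}
\item We give one algorithm for the three problems whose running time is governed by $\sh_\gamma$ (Theorem~\ref{thm:alg}). It uses only the distance matrix. Its key ingredient is a polynomial-size system of linear inequalities that forces a solution to be almost as diverse as a guessed sample of constant size. This works even for remote-bipartition, where the objective is itself a hard minimization problem.
\item We show that doubling metrics, metrics of negative type, subsets of $\ell_p$ for fixed $p<\infty$, and minor-free metrics are tame (Theorem~\ref{thm:classes}).
\item We prove that every class that is not tame contains hard instances (Section~\ref{s:hard}).
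\item The remote-edge measure $\min_{u\ne v\in T}d(u,v)$ is not an average and falls outside the dichotomy. By an independent argument, we give a $\frac12$-approximation for it over general metrics, under exact quotas on any constant number of groups (Theorem~\ref{thm:edge}). No larger constant is possible unless $\mathrm P=\mathrm{NP}$, already for one group~\cite{RRT}.
\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
&\multicolumn{3}{c}{\textbf{Earlier factor, $q=1$, cardinality}}&\textbf{This paper}\\
\textbf{Distance class}&clique&star&bipartition&all three, any $q$, any matroid\\
\midrule
Doubling&PTAS \cite{CEM}&PTAS \cite{CEM}&PTAS \cite{CEM}&PTAS\\
$\ell_1$, $\ell_2$, negative type&PTAS \cite{CEZ1,CEZ2}&$1/2$ \cite{CH}&$1/3$ \cite{CH}&PTAS\\
$\ell_p$, $2<p<\infty$&$1/2$ \cite{HRT}&$1/2$ \cite{CH}&$1/3$ \cite{CH}&PTAS\\
Minor-free&$1/2$ \cite{HRT}&$1/2$ \cite{CH}&$1/3$ \cite{CH}&PTAS\\
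\bottomrule
\end{tabular}
\caption{Published approximation factors known to us, compared with our results. The dimension of the normed spaces is unbounded.}
\end{table}

\subsection*{Related work}

For $q=1$ and general metrics, remote-clique has a $\frac12$-approximation under a cardinality constraint~\cite{HRT} and under a matroid constraint~\cite{BLY}. Chandra and Halld\'orsson~\cite{CH} obtained the factors $\frac12$ and $\frac13$ for remote-star and remote-bipartition under a cardinality constraint. If planted clique is hard, none of the three problems has a constant factor above $2^{-q}$~\cite{BLY,CEM}.

Approximation schemes have come from two directions. One is low dimension, with the scheme of Fekete and Meijer~\cite{FM} for remote-clique in fixed-dimensional $\ell_1$ and the schemes of~\cite{CEM}. The other is concavity. Cevallos, Eisenbrand and Zenklusen~\cite{CEZ1,CEZ2} used it to obtain a PTAS for remote-clique with distances of negative type under any matroid constraint. Their arguments rely on the objective being a quadratic form, and on an inequality that fails in $\ell_p$ for $p>2$ and for Euclidean distances raised to a power $q>2$.

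Remote-edge with group quotas was introduced by Moumoulidou et al.~\cite{MMM} as fair max-min diversification. Addanki et al.~\cite{AMMM} achieved the factor $1/(m+1)$ for $m$ groups. Recently, Mahabadi et al.~\cite{MNS} achieved $\frac16$ in time $2^{O(m2^m)}n^{O(1)}$, and Mestre et al.~\cite{MTW} achieved $\frac14$ in time $2^{O(k)}n^{O(1)}$. Ansari et al.~\cite{Ansari} obtained $\frac14$ for constant $m$ and $\frac12$ for $m=2$, and asked whether $\frac12$ is possible for every constant $m$.

\subsection*{Further related results and implications}

The parameter $\sh_\gamma$ is a scale-free version of the fat-shattering dimension of learning theory~\cite{ABCH}. Guessing a small sample of an unknown solution is an established technique for games and dense subgraphs~\cite{LMM,Barman}. Closest to our use of it is the work of Alon, Lee and Shraibman~\cite{ALS}, who bound the enumeration in terms of VC-dimension and obtain additive approximations for quadratic optimization problems. Our treatment of remote-clique follows that line. Our linear inequalities are an approximate version of the lift zonoid order from statistics~\cite{KoM}. Our rounding is swap rounding~\cite{CVZ} with a concave pessimistic estimator~\cite{HO}.

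Distinct subsets of a shattered set have distinct witnesses, so $\sh_\gamma\le\log_2n$ in every metric space. Theorem~\ref{thm:alg} therefore has the following consequence.

\begin{corollary}\label{cor:qptas}
For fixed $q$ and $\eps$, the three problems over general metrics and under any matroid constraint have $(1-\eps)$-approximations in time $n^{O(\log n\log\log n)}$.
\end{corollary}

In particular, Theorem~\ref{thm:main}(b) cannot be strengthened to NP-hardness unless NP has quasi-polynomial time algorithms.

\subparagraph*{Organization of the paper.}
Section~\ref{s:prelim} contains notation and a reduction to bounded distances. Section~\ref{s:ptas} proves Theorem~\ref{thm:main}(a), and Section~\ref{s:classes} identifies tame classes. Section~\ref{s:edge} deals with remote-edge. Section~\ref{s:hard} proves Theorem~\ref{thm:main}(b). Three lemmas are proved in Appendix~\ref{s:proofs}.

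\section{Preliminaries}\label{s:prelim}

Constants in $O(\cdot)$ may depend on $q$. We write $t^+:=\max\{t,0\}$ and use the relaxed triangle inequality
\begin{equation}\label{eq:tri}
d^q(u,v)\le2^{q-1}\big(d^q(u,x)+d^q(x,v)\big).
\end{equation}
For a multiset $T$, let $\E_T\,g$ be the average of a function $g$ over $T$. For a vector $y$ in the basis polytope of the matroid, let $\E_y\,g:=\frac1k\sum_uy_ug(u)$.

It is convenient to normalize the objectives. For a symmetric function $\rho$ on $X\times X$ and a multiset $T$ of size $t$, define
\begin{gather*}
\cl(\rho,T):=\E_{u,v\in T}\,\rho(u,v),\qquad
\st(\rho,T):=\min_{x\in T}\E_T\,\rho(x,\cdot),\\
\bp(\rho,T):=\frac1{t^2}\min_{|L|=\lfloor t/2\rfloor}\ \sum_{u\in L,\,v\in T\setminus L}\rho(u,v).
\end{gather*}
We write $\dv(\rho,T)$ for any one of these. On bases, $\dv(d^q,T)$ and $\dv^q(T)$ differ by a factor that depends only on $k$.

We first fix a center and a scale. Let
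\[
\Delta:=\min_{z\in X}\ \max_{B\text{ basis}}\ \E_B\,d^q(z,\cdot),
\]
and let $z$ attain the minimum. Both are found with $n$ runs of the matroid greedy algorithm.

\begin{lemma}\label{lem:scale}
For each of the three problems, an optimal basis satisfies $\dv(d^q,\opt)\ge\Delta/(3\cdot8^{q+1})$.
\end{lemma}

If $\Delta=0$, every basis has value zero. Otherwise we rescale so that $\Delta=1$. An additive approximation then suffices.

In~\cite{CEM}, all points far from the center are shown to belong to the optimum. A matroid constraint destroys this property. Instead, we show that the contribution of far points is essentially linear. For a parameter $R$, put $K:=R^q$ and
\begin{gather*}
w(u,v):=\min\{d^q(u,v)/K,\,1\},\qquad f(u):=(d^q(z,u)-K)^+,\\
\rho(u,v):=Kw(u,v)+f(u)+f(v).
\end{gather*}

\begin{lemma}\label{lem:trunc}
If $R\ge q8^{q+1}$, then $|\dv(d^q,B)-\dv(\rho,B)|\le q8^{q+1}/R$ for every basis $B$.
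\end{lemma}

The proofs of both lemmas are in Appendix~\ref{s:proofs}. Every basis $B$ has $0\le\E_Bf\le1$, and the definitions give
\begin{equation}\label{eq:split}
\begin{aligned}
\cl(\rho,B)&=K\,\cl(w,B)+2\,\E_Bf,\\
\st(\rho,B)&=\min_{x\in B}\big[K\,\E_B\,w(x,\cdot)+f(x)\big]+\E_Bf,\\
\bp(\rho,B)&=K\,\bp(w,B)+\tfrac12\,\E_Bf\pm\tfrac1{2k}.
\end{aligned}
\end{equation}
The error term in the last line arises only for odd $k$. We treat arithmetic on the numbers $d^q(u,v)$ as exact. Rounding them to polynomially many bits changes the estimates below by exponentially small amounts.

\section{A PTAS for tame classes}\label{s:ptas}

\begin{theorem}\label{thm:alg}
For every $q\ge1$ there is a constant $c_q>0$ for which the following holds. Suppose we are given $0<\eps<1$, a matroid, a metric space and a number $V\geq2$ such that $\sh_\gamma(X,d)\le V$ for $\gamma=c_q\eps^{q+1}$. Then each of the three problems has a deterministic $(1-\eps)$-approximation in time $n^{O(V\log V/\eps^{6q+6})}$.
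\end{theorem}

If $d\le d'\le(1+\gamma/3)d$, then $\sh_\gamma(X,d')\le\sh_{\gamma/3}(X,d)$. Hence Theorem~\ref{thm:alg} implies Theorem~\ref{thm:main}(a). For the rest of this section we fix
\begin{equation}\label{eq:param}
\eps':=\frac{\eps}{3\cdot8^{q+1}},\qquad R:=\frac{4q8^{q+1}}{\eps'},\qquad\delta:=\frac{\eps'}{84K}=\Theta(\eps^{q+1}).
\end{equation}

The plan is to guess a small sample $Q$ of $\opt$ and to find a basis that resembles it. In high dimension it is not enough for the chosen points to have the right distances to $Q$. If $\opt$ consists of orthonormal vectors, then $k$ nearly equal copies of one further orthogonal unit vector have the right distances, but almost no diversity. We will ask that the basis look like $Q$ when viewed from \emph{every} small set of input points.

\subsection{Key structural result}

For $Y\subseteq X$, call the constant functions $\pm1$ and the functions $\pm w(x,\cdot)$ with $x\in Y$ the \emph{generators} of $Y$. Let $\G(Y)$ be their convex hull. It is a symmetric polytope of functions $X\to[-1,1]$.

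\begin{theorem}\label{thm:key}
Let $0<\theta\le\frac12$, and let $S$ and $T$ be multisets of points of $Y$, each of size at least $\theta^{-2}$. Suppose that
\begin{equation}\label{eq:dom}
\E_S\,g^+\le\E_T\,g^++\theta\qquad\text{for all }g\in\G(Y).
\end{equation}
Then
\begin{enumerate}
\item[(a)] $|\E_S\,w(x,\cdot)-\E_T\,w(x,\cdot)|\le2\theta$ for all $x\in Y$,
\item[(b)] $\cl(w,S)\ge\cl(w,T)-4\theta$,
\item[(c)] $\bp(w,S)\ge\bp(w,T)-6\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply \eqref{eq:dom} to the nonnegative functions $w(x,\cdot)$ and $(1-w(x,\cdot))/2$. For (b), use (a) to replace $S$ by $T$ in one argument of $w$ at a time.

For (c), let $L$ be the side of size $\lfloor|S|/2\rfloor$ of a minimum bipartition of $S$. We transfer it to a fractional bipartition of $T$. By the minimax theorem and \eqref{eq:dom},
\[
\min_{\varphi\in[0,1]^T}\ \max_{g\in\G(Y)}\big[\E_S(\mathbf 1_Lg)-\E_T(\varphi g)\big]
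=\max_{g\in\G(Y)}\big[\E_S(\mathbf 1_Lg)-\E_T\,g^+\big]\le\theta.
\]
Fix a minimizer $\varphi$. Since $\G(Y)$ is symmetric,
\begin{equation}\label{eq:left}
|\E_S(\mathbf 1_Lg)-\E_T(\varphi g)|\le\theta\qquad\text{for all }g\in\G(Y).
\end{equation}
Together with (a), this gives
\begin{equation}\label{eq:right}
|\E_S((1-\mathbf 1_L)g)-\E_T((1-\varphi)g)|\le3\theta\qquad\text{for }g=w(x,\cdot),\ x\in Y.
\end{equation}
Therefore
\begin{align*}
\bp(w,S)&=\E_{u\in S,v\in S}\ \mathbf 1_L(u)(1-\mathbf 1_L(v))\,w(u,v)\\
&\ge\E_{u\in T,v\in S}\ \varphi(u)(1-\mathbf 1_L(v))\,w(u,v)-\theta&&\text{(by \eqref{eq:left})}\\
&\ge\E_{u\in T,v\in T}\ \varphi(u)(1-\varphi(v))\,w(u,v)-4\theta&&\text{(by \eqref{eq:right}).}
\end{align*}

Let $t=|T|$, and put each element $u$ of $T$ into a set $L'$ independently with probability $\varphi(u)$. As $w(u,u)=0$, the expected weight of the resulting cut is at most $t^2(\bp(w,S)+4\theta)$. By \eqref{eq:left} with $g=1$, we have $|\E_T\varphi-\frac12|\le\theta+\frac1{2|S|}$. The variance of $|L'|$ is at most $t/4$. Hence the expected distance of $|L'|$ from $\lfloor t/2\rfloor$ is at most
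\[
t\Big(\frac1{2\sqrt t}+\theta+\frac1{2|S|}+\frac1{2t}\Big)\le2\theta t.
\]
Moving one element across the cut changes its weight by at most $t$. After balancing the two sides we obtain $\bp(w,T)\le\bp(w,S)+6\theta$.
\end{proof}

For fixed $T$, condition \eqref{eq:dom} is linear in the incidence vector of a basis $S$. Bounded shattering lets us take $T$ small and keep only polynomially many of the inequalities. Let $\G_s(Y)\subseteq\G(Y)$ be the set of averages of $s$ generators of $Y$, repetitions allowed. Then $|\G_s(Y)|\le(2|Y|+2)^s$.

\begin{lemma}\label{lem:sample}
For a suitable $c_q$, there is an integer $s$ with $\delta^{-2}\le s=O(V\delta^{-3}\log(1/\delta))$, depending only on $V$ and $\delta$, with the following properties.
\begin{enumerate}
\item[(a)] If $Q$ consists of $s$ independent samples from a distribution $\mu$ on $X$, then the expected value of $\sup_{g\in\G(X)}|\E_Q\,g^+-\E_\mu\,g^+|$ is at most $\delta/2$.
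\item[(b)] For each $Y\subseteq X$ and $g\in\G(Y)$ there is a $g'\in\G_s(Y)$ with $|g-g'|\le\delta$ on all of $X$.
\end{enumerate}
\end{lemma}

This is the only place where the bound $V$ is used. The proof combines standard tools for empirical processes and is given in Appendix~\ref{s:proofs}.

\subsection{The algorithm}

There is a $k_0=O(\delta^{-2}s\log s)$ such that every $k\ge k_0$ satisfies
\begin{equation}\label{eq:k}
\delta^2k\ge2s\ln(4sk)+2\ln(2/\delta).
\end{equation}
If $k<k_0$, we solve the problem by exhaustive search in time $n^{O(k_0)}$. Otherwise \eqref{eq:k} holds, so $k\ge\delta^{-2}$, and we proceed in three phases.

\subsubsection*{Finding a fractional basis}

For every multiset $Q$ of $s$ input points, we maximize $\E_yf$ over the vectors $y$ in the basis polytope that satisfy
\begin{equation}\label{eq:lp}
\E_y\,g^+\le\E_Q\,g^++\delta\qquad\text{for all }g\in\G_s(X).
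\end{equation}
For remote-star, we also enumerate a threshold $\tau$ among the $n$ numbers $K\,\E_Q\,w(x,\cdot)+f(x)$. We then require $y_x=0$ for each $x$ whose number is below $\tau$. Each feasible program receives the \emph{score}
\[
K\,\cl(w,Q)+2\,\E_yf,\qquad\tau+\E_yf,\qquad\text{or}\qquad K\,\bp(w,Q)+\tfrac12\,\E_yf
\]
for remote-clique, remote-star and remote-bipartition respectively. The value $\bp(w,Q)$ is computed by enumeration. We keep the $Q$, $y$ and $\tau$ of highest score.

\subsubsection*{Reducing the support}

Rounding $y$ directly would need a union bound over $n^{\Theta(s)}$ constraints, which fails when $k$ is small compared to $\log n$. We therefore first pass to a support of size at most $sk$. Write $y$ as a convex combination of at most $n+1$ bases. By exhaustive search, choose $B_1,\dots,B_s$ among these bases, repetitions allowed, so that the average $\bar y$ of their incidence vectors satisfies
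\begin{equation}\label{eq:sparse}
\E_{\bar y}f\ge\E_yf-\delta,\qquad\E_{\bar y}\,g^+\le\E_y\,g^++\delta\quad\text{for all }g\in\G_s(X).
\end{equation}

\begin{lemma}
Such bases $B_1,\dots,B_s$ exist.
\end{lemma}

\begin{proof}
Draw the $B_i$ independently from the convex combination, and then draw a uniform point from each. These $s$ points are independent samples from $y/k$. Given the bases, the expectation of their empirical distribution is $\bar y/k$. By Jensen's inequality and Lemma~\ref{lem:sample}(a), the expectation of $\sup_g|\E_{\bar y}\,g^+-\E_y\,g^+|$ is at most $\delta/2$. The numbers $\E_{B_i}f$ are independent and lie in $[0,1]$, so the expectation of $|\E_{\bar y}f-\E_yf|$ is at most $1/(2\sqrt s)\le\delta/2$. For some outcome, the two errors sum to at most $\delta$.
\end{proof}

\subsubsection*{Rounding}

Let $Y$ be the set of points in $Q\cup B_1\cup\dots\cup B_s$, and let $M:=|\G_s(Y)|\le(4sk)^s$. The algorithm outputs the basis $S$ of the next lemma.

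\begin{lemma}\label{lem:round}
In time $n^{O(s)}$ we can find a basis $S\subseteq B_1\cup\dots\cup B_s$ with
\[
\E_Sf\ge\E_{\bar y}f-\delta,\qquad\E_S\,g^+\le\E_{\bar y}\,g^++\delta\quad\text{for all }g\in\G_s(Y).
\]
\end{lemma}

\begin{proof}
For $\xi$ in the basis polytope, define
\[
P_g(\xi):=\prod_{u\in X}\big(1+\delta g^+(u)\xi_u\big),\qquad
\Phi(\xi):=\frac\delta M\sum_{g\in\G_s(Y)}\frac{P_g(\xi)}{P_g(\bar y)}-\E_\xi f.
\]
Along a direction $e_v-e_u$, each $P_g$ is a polynomial of degree at most two with nonpositive quadratic coefficient. So $\Phi$ is concave in these directions.

We keep $\xi$ as a convex combination of bases, starting from $\bar y$. Take two different bases $B,B'$ in the combination, with weights $\beta,\beta'$. By symmetric exchange~\cite{Brualdi}, there are $u\in B\setminus B'$ and $v\in B'\setminus B$ such that $B-u+v$ and $B'-v+u$ are bases. Replacing $B$ by the first moves $\xi$ by $\beta(e_v-e_u)$. Replacing $B'$ by the second moves it by $-\beta'(e_v-e_u)$. By concavity, one of the two moves does not increase $\Phi$, and we make that move. After at most $k$ moves the two bases coincide and we merge them.

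We end with a single basis $S$ such that $\Phi(\mathbf 1_S)\le\Phi(\bar y)=\delta-\E_{\bar y}f$. The sum in $\Phi$ is nonnegative, which gives the first claim. Since $\E_Sf\le1$, we also get $P_g(\mathbf 1_S)\le(2M/\delta)P_g(\bar y)$ for each $g$. Take logarithms and use $t-t^2/2\le\ln(1+t)\le t$ for $t\geq 0$. This yields
\[
\E_S\,g^+\le\E_{\bar y}\,g^++\frac\delta2+\frac{\ln(2M/\delta)}{\delta k},
\]
and the last term is at most $\delta/2$ by \eqref{eq:k}.
\end{proof}

\subsection{Analysis}

We first show that the highest score is large. By Lemma~\ref{lem:sample}(a), some multiset $Q^*$ of size $s$ has $|\E_{Q^*}g^+-\E_\opt\,g^+|\le\delta$ for all $g\in\G(X)$. The incidence vector of $\opt$ is feasible for the program of $Q^*$. For remote-star, we use the threshold $\min_{x\in\opt}[K\,\E_{Q^*}w(x,\cdot)+f(x)]$ here. Apply Theorem~\ref{thm:key} with $(Q^*,\opt,X,\delta)$ in place of $(S,T,Y,\theta)$. By \eqref{eq:split} and $\frac1{2k}\le K\delta$, the highest score satisfies
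\begin{equation}\label{eq:score1}
\mathrm{score}\ge\dv(\rho,\opt)-7K\delta.
\end{equation}

Next we show that the output nearly attains the score. Combining \eqref{eq:lp}, \eqref{eq:sparse} and Lemma~\ref{lem:round} gives $\E_Sf\ge\E_yf-2\delta$, and $\E_S\,g^+\le\E_Q\,g^++3\delta$ for all $g\in\G_s(Y)$. By Lemma~\ref{lem:sample}(b), the latter inequality holds on all of $\G(Y)$ with $5\delta$ in place of $3\delta$. Hence Theorem~\ref{thm:key} applies to $S$ and $Q$ with $\theta=5\delta$, and
\[
\cl(w,S)\ge\cl(w,Q)-20\delta,\qquad\bp(w,S)\ge\bp(w,Q)-30\delta.
\]
For remote-star, every $x\in S$ lies in the support of $y$, so part (a) of the theorem gives
\[
K\,\E_S\,w(x,\cdot)+f(x)\ge\tau-10K\delta.
\]
In all three cases, \eqref{eq:split} yields
\begin{equation}\label{eq:score2}
\dv(\rho,S)\ge\mathrm{score}-30K\delta-4\delta-\tfrac1{2k}\ge\mathrm{score}-35K\delta.
\end{equation}
Finally,
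\begin{align*}
\dv(d^q,S)&\ge\dv(d^q,\opt)-42K\delta-2q8^{q+1}/R&&\text{(by \eqref{eq:score1}, \eqref{eq:score2}, Lemma~\ref{lem:trunc})}\\
&=\dv(d^q,\opt)-\eps'&&\text{(by \eqref{eq:param})}\\
&\ge(1-\eps)\,\dv(d^q,\opt)&&\text{(by Lemma~\ref{lem:scale}).}
\end{align*}

There are $n^{O(s)}$ linear programs, each with $n^{O(s)}$ constraints besides those of the basis polytope. They can be solved, and $y$ can be decomposed into bases, with the ellipsoid method~\cite{GLS}. The total time is $n^{O(s+k_0)}$, and $s+k_0=O(\delta^{-6}V\log V)$. Theorem~\ref{thm:alg} follows.

\section{Tame classes of metrics}\label{s:classes}

A metric $d$ is of \emph{negative type} if $\sqrt d$ embeds isometrically into $\ell_2$. This includes subsets of $\ell_p$ for $1\le p\le2$~\cite{Schoenberg}.

\begin{theorem}\label{thm:classes}
The following bounds hold for $0<\gamma\le1$.
\begin{enumerate}
\item[(a)] In doubling dimension $D$, $\sh_\gamma\le1+D\log_2(6/\gamma)$.
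\item[(b)] For subsets of $\ell_p$ with $2\le p<\infty$, $\sh_\gamma\le C_p\gamma^{-p}$, where $C_p$ depends only on $p$.
\item[(c)] For metrics of negative type, $\sh_\gamma=O(\gamma^{-2})$.
\item[(d)] For subspaces of shortest-path metrics of weighted $K_h$-minor-free graphs, $h\ge4$, $\sh_\gamma\le h-1$.
\end{enumerate}
\end{theorem}

By (a), the exponent of our running time is nearly linear in $D$, whereas that of the general scheme in~\cite{CEM} is exponential in $D$. Part (b) is a quantitative relative of the stability of $L_p$, due to Krivine and Maurey~\cite{KrM}.

\begin{proof}
Let $\{a_0,a_1,\dots,a_N\}$ be $\gamma$-shattered with $N\geq1$, and scale so that $r=1$.

(a) The $2^N$ witnesses of the subsets containing $a_0$ lie in the unit ball around $a_0$, and are pairwise at distance at least $\gamma$. This ball is covered by at most $(6/\gamma)^D$ balls of radius $\gamma/3$, each containing at most one witness.

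(b) Write $\lesssim$ for inequality up to a factor depending on $p$. Translate $a_0$ to the origin, so that $\|a_i\|\le2$ for all $i$. Let $\sigma\in\{\pm1\}^N$ be uniformly random, and let $x$ be the witness of $\{a_0\}\cup\{a_i:\sigma_i=-1\}$. Then $\|x\|\le1$, and the expectation of $\sum_i\sigma_i(\|x-a_i\|^p-1)$ is at least $\gamma N/2$. For each coordinate $j$, put
\[
F_j(t):=\sum_{i=1}^N\sigma_i\big(|t-a_{ij}|^p-|t|^p-|a_{ij}|^p\big).
\]
The sum $\sum_i\sigma_i\|a_i\|^p$ has mean zero, and $\E\,|(\|x\|^p-1)\sum_i\sigma_i|\le\sqrt N$. Since $F_j(0)=0$, for every $\lambda>0$ we obtain
\begin{equation}\label{eq:lpnorm}
\frac{\gamma N}2\le\sqrt N+\E\sum_jF_j(x_j)
\le\sqrt N+\lambda+\sum_j\int_{\mathbb R}\E\big(|F_j'(t)|-\lambda|t|^{p-1}\big)^+dt.
\end{equation}
Define
\[
\alpha_j:=\Big(\sum_i|a_{ij}|^{2p-2}\Big)^{1/2},\quad
\beta_j:=\Big(\sum_ia_{ij}^2\Big)^{1/2},\quad
T_j:=\max\big\{(\alpha_j/\lambda)^{1/(p-1)},\ \beta_j/\lambda\big\}.
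\]
By the mean value theorem, the $i$-th summand of $F_j'(t)$ has absolute value $\lesssim|a_{ij}|^{p-1}+|a_{ij}||t|^{p-2}$. Khintchine's inequality then gives
\[
\big(\E|F_j'(t)|^{p+1}\big)^{1/(p+1)}\lesssim\alpha_j+\beta_j|t|^{p-2}\lesssim\lambda T_j\max\{T_j,|t|\}^{p-2}.
\]
For $|t|\le T_j$, the integrand in \eqref{eq:lpnorm} is thus $\lesssim\lambda T_j^{p-1}$. For $|t|>T_j$, the inequality $(Z-b)^+\le Z^{p+1}/b^p$ shows that it is $\lesssim\lambda T_j^{p+1}t^{-2}$. So the $j$-th integral is $\lesssim\lambda T_j^p$.

Let $p'=p/(p-1)\le2$. We have $\alpha_j^{p'}\le\sum_i|a_{ij}|^p$ and $\beta_j^p\le N^{p/2-1}\sum_i|a_{ij}|^p$. With $\lambda:=N^{1/p'}\ge\sqrt N$, it follows that
\[
\sum_jT_j^p\le2^p\big(N\lambda^{-p'}+N^{p/2}\lambda^{-p}\big)\le2^{p+1}.
\]
Now \eqref{eq:lpnorm} reads $\gamma N\lesssim N^{1-1/p}$, that is, $N\lesssim\gamma^{-p}$.

(c) A set that is $\gamma$-shattered for $d$ is $(\gamma/3)$-shattered for $\sqrt d$. Apply (b) with $p=2$.

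(d) In an unweighted $K_h$-minor-free graph, the balls of any fixed radius have VC-dimension at most $h-1$~\cite{CEV}. Because of the margin $\gamma$, we may perturb the edge lengths to rationals while keeping the set shattered by balls of one radius. We then scale the lengths to integers and subdivide the edges, which creates no $K_h$ minor.
\end{proof}

\begin{remark}\label{rem:schatten}
Good convexity properties of a norm do not imply tameness. Let $Z_i$ and $X_i$ be the Pauli matrices acting on the $i$-th factor of $(\mathbb R^2)^{\otimes N}$, and let $X_I:=\prod_{i\in I}X_i$. The matrices $Z_i$ and $X_I$ anticommute if $i\in I$ and commute otherwise. In the normalized Schatten $p$-norm, their distance is $\sqrt2$ in the first case and $2^{1-1/p}$ in the second. So for $p\ne2$ the $Z_i$ are shattered with a fixed margin. When instances are given by their distances, Theorem~\ref{thm:main} thus separates $\ell_p$ from its matrix analogue. Compare the failure of stability for noncommutative $L_p$ spaces~\cite{Marc}.
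\end{remark}

\section{An optimal factor for remote-edge with quotas}\label{s:edge}

Here $X$ is partitioned into groups $X_1,\dots,X_m$. We must select exactly $k_i$ points of each $X_i$ so that the smallest pairwise distance is maximized.

\begin{theorem}\label{thm:edge}
Over general metrics, this problem has a $\frac12$-approximation in time $n^{O(m)}$.
\end{theorem}

The algorithm is an alternating search in the style of Haxell~\cite{Haxell} and of the local searches in~\cite{Ansari,MNS}. It enumerates the point to be inserted at each level, so in the analysis that point may be taken from $\opt$.

\begin{proof}
Guess the optimal value $2r$ among the pairwise distances. We may assume $r>0$. Let $N(u)$ be the set of points other than $u$ at distance less than $r$ from $u$, and let $N[u]:=N(u)\cup\{u\}$. The sets $N[o]$ with $o\in\opt$ are pairwise disjoint. Call a set \emph{separated} if its pairwise distances are at least $r$.

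We define a procedure $\textsc{Grow}(S,J,Z)$. Its input is a separated set $S$, a set $J$ of group indices and a set $Z$ of forbidden points. Let $W$ be the union of the groups not in $J$. The procedure either fails or returns a separated set $S'$ such that
\begin{itemize}
\item $|S'\cap X_i|=|S\cap X_i|$ for all $i\in J$,
\item $S'\cap W$ consists of $S\cap W$ and one new point, and
\item $S'\setminus S$ avoids $Z$.
\end{itemize}
For each $o\in W\setminus Z$ with $N[o]\cap S\cap W=\emptyset$, it sets $T:=S$ and repeats the following steps.
\begin{enumerate}
\item If $N(o)\cap T=\emptyset$, return $T+o$.
\item Otherwise pick $v\in N(o)\cap T$. It lies in a group $X_i$ with $i\in J$. Compute $T':=\textsc{Grow}(T,J-i,Z\cup N(o))$. If this call fails, go on to the next $o$.
\item If the new point of $T'$ in $W\cup X_i$ lies in $W$, return $T'$. Otherwise set $T:=T'-v$.
\end{enumerate}
The procedure fails if it runs out of choices for $o$.

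Throughout, $T$ is separated, agrees with $S$ on $W$, has the same counts as $S$ on $J$, and $T\setminus S$ avoids $Z$. So any returned set has the required form. Each repetition removes a point from $N(o)\cap T$ and adds none. A call therefore makes at most $n^2$ recursive calls, and the depth is at most $m$.

We claim that the call succeeds whenever
\[
Z\cap\opt=\emptyset,\qquad|S\cap W|<|\opt\cap W|,\qquad|S\cap X_i|\le k_i\ \text{ for all }i\in J.
\]
Use induction on $|J|$. The sets $N[o]$ with $o\in\opt\cap W$ are disjoint and outnumber the points of $S\cap W$, so one of them misses $S\cap W$. This $o$ is tried unless the call has already succeeded. Since $N(o)\cap\opt=\emptyset$, every recursive call made for $o$ satisfies the three conditions and succeeds by induction. This proves the claim.

Start from $S=\emptyset$. While some group is below its quota, call \textsc{Grow} with $J$ the set of all other groups and $Z=\emptyset$. After $\sum_ik_i$ calls, $S$ is separated and meets all quotas.
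\end{proof}

\section{Hardness results}\label{s:hard}

We now prove Theorem~\ref{thm:main}(b). Fix $\gamma$ such that $\sh_\gamma$ is unbounded on $\C$. Large shattered sets encode all bipartite graphs, but a reduction cannot be expected to find them, and their other distances are unknown. We first use Ramsey theory to bring them into a form that can be written down.

In a bipartite graph $H$ with sides $A$ and $B$, a pair of distinct vertices is of one of four \emph{kinds}: inside $A$, inside $B$, a non-edge between the sides, or an edge. Given numbers $(a,b,c_0,c_1)$, let $d_H$ assign these four distances to the four kinds.

\begin{lemma}\label{lem:canon}
There are $a,b,c_0,c_1\in(0,3]$, with $c_0\le1$ and $c_1\ge1+\gamma$, such that for every bipartite graph $H$, the function $d_H$ is a limit of metrics in $\C$ on the vertex set of $H$.
\end{lemma}

\begin{proof}
We use the following fact. For every $H$ and every number of colors, there is a bipartite graph $H^*$ such that every coloring of the vertex pairs of $H^*$ contains an induced, side-respecting copy of $H$ in which the color of a pair depends only on its kind. This follows from the Ramsey theorem for finite ordered relational structures~\cite{NR,AH}. Regard $H$ as an ordered graph with a unary predicate for $A$ and with $A$ preceding $B$. Apply the theorem once for each kind, and delete the edges inside the sides of the resulting graph.

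Let $H_j$ be the disjoint union of all bipartite graphs with at most $j$ vertices, and take $H_j^*$ for $3j+1$ colors. Choose a space in $\C$ with a sufficiently large $\gamma$-shattered set, scaled so that $r=1$. Map the first side of $H_j^*$ injectively into this set, leaving one point $a_0$ unused. Map each vertex of the second side to the witness of the set formed by $a_0$ and the images of its non-neighbors. All distances between images are at most $3$. Edges have length at least $1+\gamma$, and non-edges between the sides have length at most $1$.

Color each pair by $\lfloor j\cdot d\rfloor$. We obtain a copy of $H_j$ in which each kind has a constant distance up to an error of $1/j$. Let $(a,b,c_0,c_1)$ be a limit point of these quadruples as $j\to\infty$. Every $d_H$ is then a limit of pseudometrics and satisfies the triangle inequality. Applying it in three-vertex graphs gives $a,b\ge c_1-c_0\ge\gamma$ and $2c_0\ge a$. So all four numbers are positive. For large $j$ in the subsequence, the copy of $H_j$ is therefore mapped injectively, and its image is a member of $\C$.
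\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose there is a PTAS. Run it with $\eps:=\gamma/(64\cdot4^q)$, and let $\eta$ be its tolerance. For a small constant $\zeta>0$, replace each of the four numbers in Lemma~\ref{lem:canon} by a rational that is larger by an amount in $[2\zeta,3\zeta]$. The resulting function $d_H'$ is still a metric. If $d\in\C$ is within $\zeta$ of $d_H$, then $d\le d'_H\le d+4\zeta$. Hence, for $\zeta$ small enough, $d_H'$ is a valid input for every $H$. We may also assume that all distances are at most $4$, and that the new values $c_0',c_1'$ satisfy
\begin{equation}\label{eq:gap}
(c_1')^q-(c_0')^q\ge c_1'-c_0'\ge\gamma/2.
\end{equation}

Manurangsi~\cite{Man} proved that, under ETH, no polynomial time algorithm can distinguish the following cases, given an $N$-vertex graph $G$ and an integer $\kappa$. Either $G$ has a $\kappa$-clique, or every $\kappa$-vertex subgraph has density at most $N^{-1/(\log\log N)^c}$, where $c$ is an absolute constant. We may assume that $N$ and $\kappa$ are large.

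Let the sides of $H$ be two copies of the vertex set of $G$, and join $u\in A$ to $v\in B$ if they are equal or adjacent in $G$. A basis consists of $\kappa$ vertices from each side. Call it \emph{sparse} if it spans at most $\kappa^2/4$ edges of $H$. In the second case, averaging shows that any set of at most $2\kappa$ vertices spans $o(\kappa^2)$ edges of $G$. So every basis is sparse.

In the first case, some basis spans a complete bipartite graph. Let $v^*\le4^q$ be its normalized value. A sparse basis is obtained from this configuration by shortening at least $3\kappa^2/4$ of the pairs between the sides from $c_1'$ to $c_0'$. We bound the loss using \eqref{eq:gap}.
\begin{itemize}
\item Remote-clique loses at least $\frac38\cdot\frac\gamma2$.
\item For remote-star, all centers on the same side of the complete configuration have equal value. Each side has a vertex in at least $3\kappa/4$ shortened pairs. So the loss is at least $\frac38\cdot\frac\gamma2$.
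\item Every balanced bipartition cuts $i^2+(\kappa-i)^2\ge\kappa^2/2$ pairs between the sides, for some $i$. At least $\kappa^2/4$ of them are shortened. So the loss is at least $\frac1{16}\cdot\frac\gamma2$.
\end{itemize}
Thus a sparse basis has value at most $v^*-\gamma/32<(1-\eps)v^*$, and the PTAS returns a basis that is not sparse. Counting the edges spanned by the output distinguishes the two cases, which contradicts ETH.
\end{proof}

\begin{remark}
Part (b) needs two groups. Consider the metrics $d_H$ with $(a,b,c_0,c_1)=(2,2,1,\frac32)$, which do not form a tame class. Under a cardinality constraint, either one side contains $k$ points and these are optimal, or $n<2k$. In the latter case remote-clique is a dense problem and has a PTAS by the method of~\cite{AKK}. We leave the classification for the cardinality constraint alone open.
\end{remark}

\begin{remark}
In Euclidean space of unbounded dimension, the exponent of $n$ must depend on $\eps$ unless $\mathrm{FPT}=\mathrm W[1]$. Take a graph with a proper coloring $\chi$ by $\kappa$ colors. Represent a vertex $v$ by the vector $\sum_{j\ne\chi(v)}e_{v,j}$ and an edge $uv$ by $-e_{u,\chi(v)}-e_{v,\chi(u)}$. A basis $T$ has one vertex of each color and one edge for each pair of colors. We have $\cl^2(T)=k\sum_{u\in T}\|u\|^2-\|\sum_{u\in T}u\|^2$. The first term is the same number $O(\kappa^4)$ for all bases. The second is zero if $T$ describes a multicolored clique, and at least one otherwise.
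\end{remark}

\appendix
\section{Deferred proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
We first compare the objectives, as in~\cite{CEM}. Clearly $\cl(d^q,T)\ge\st(d^q,T)$. Let $\beta$ be the average of $d^q$ over the pairs cut by a minimum bipartition $(L,T\setminus L)$. At least $k^2/8$ pairs are cut, so $\beta\le8\,\bp(d^q,T)$. Some $x\in L$ has $\E_{T\setminus L}\,d^q(x,\cdot)\le\beta$. Averaging \eqref{eq:tri} over intermediate points in $T\setminus L$ gives $\E_L\,d^q(x,\cdot)\le2^q\beta$. Hence $\st(d^q,T)\le2^{q+3}\,\bp(d^q,T)$.

It remains to show that $\sigma:=\max_B\st(d^q,B)$ is at least $\Delta/(3\cdot4^q)$. Let $B_0$ be any basis, and let $z_0$ be the center of its minimum star. By the definition of $\Delta$, some basis $B$ has $\E_B\,d^q(z_0,\cdot)\ge\Delta$. Let $F$ consist of the $\lfloor k/2\rfloor$ points of $B$ farthest from $z_0$. Extend $F$ by points of $B_0$ to a basis $T$, and let $z_1$ be the center of the minimum star of $T$.

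The set $T\setminus F$ has at least $k/2$ points and lies in both $B_0$ and $T$. Averaging \eqref{eq:tri} over it gives $d^q(z_0,z_1)\le2^{q+1}\sigma$. Therefore
\[
\frac{k\Delta}3\le\sum_{u\in F}d^q(z_0,u)\le2^{q-1}\Big(\frac k2\cdot2^{q+1}\sigma+k\sigma\Big)\le4^qk\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $h(u):=d(z,u)$ and $\nu:=q2^{q+1}/R$. We claim that
\begin{equation}\label{eq:point}
|d^q(u,v)-\rho(u,v)|\le\nu\big(h(u)^qh(v)+h(v)^qh(u)\big).
\end{equation}
The left side equals $|(d^q(u,v)-K)^+-f(u)-f(v)|$. Assume $a:=h(u)\ge b:=h(v)$. If $a\le R/2$, all three terms vanish. Otherwise, since $|d(u,v)-a|\le b$, the left side is at most
\[
|d^q(u,v)-a^q|+b^q\le q(2a)^{q-1}b+a^{q-1}b\le q2^qa^{q-1}b\le\nu a^qb.
\]
This proves \eqref{eq:point}.

Every basis has $\E_B\,h^q\le1$, and hence $\E_B\,h\le1$. So the average of \eqref{eq:point} over $B\times B$ is at most $2\nu$. This settles remote-clique and remote-bipartition.

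For remote-star, let $\sigma(x):=\E_B\,d^q(x,\cdot)$. By \eqref{eq:tri}, $h(x)^q\le2^{q-1}(\sigma(x)+1)$. With $\nu':=2^{q+1}\nu\le1$, inequality \eqref{eq:point} gives
\[
|\sigma(x)-\E_B\,\rho(x,\cdot)|\le\nu\big(2h(x)^q+1\big)\le\nu'(\sigma(x)+1).
\]
The resulting lower and upper bounds on $\E_B\,\rho(x,\cdot)$ are nondecreasing in $\sigma(x)$. Also $\min_{x\in B}\sigma(x)\le\cl(d^q,B)\le2^q$. So the two minima over $x\in B$ differ by at most $\nu'(2^q+1)\le q8^{q+1}/R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\mathcal F:=\{w(x,\cdot):x\in X\}$. Let $\mathrm{fat}(\tau)$ be the largest size of a set $A$ with levels $(\ell_a)_{a\in A}$ such that, for each $A'\subseteq A$, some function in $\mathcal F$ is at most $\ell_a$ for $a\in A'$ and at least $\ell_a+\tau$ for $a\in A\setminus A'$. Mendelson and Vershynin~\cite{MV} proved the following for classes of functions bounded by one. For every probability measure $\mu$ and $0<t<1$, the class has a $t$-net in $L_2(\mu)$ of size at most $(2/t)^{C\,\mathrm{fat}(ct)}$, where $C>0$ and $0<c\le1$ are absolute constants.

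Put $\tau:=c\delta/16$, and choose $c_q$ so that $\gamma=\tau/(4q)$. Let $A$ attain $\mathrm{fat}(\tau)$. Its levels lie in $[0,1-\tau]$, so at least $\tau|A|/2$ of them lie in one interval $[\ell-\tau/2,\ell]$ with $0<\ell<1$. On the corresponding points, a low value of $w$ means $d^q\le K\ell$, and a high value implies $d^q\ge K\ell(1+\tau/2)$. Since $(1+\tau/2)^{1/q}\ge1+\gamma$, these points are $\gamma$-shattered. Thus $\mathrm{fat}(\tau)\le2V/\tau$.

Fix points $u_1,\dots,u_s$ and independent uniform signs $\sigma_i$. Take a $(\delta/16)$-net of $\mathcal F$ for the uniform measure on these points, of size $N$ with $\ln N=O(V\delta^{-1}\log(1/\delta))$. The supremum below is attained at a generator, so the standard bound on the maximum of subgaussian variables gives
\begin{equation}\label{eq:rad}
\E\sup_{g\in\G(X)}\Big|\frac1s\sum_i\sigma_ig(u_i)\Big|\le\frac\delta{16}+\sqrt{\frac{2\ln(2N+2)}s}\le\frac\delta8
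\end{equation}
for some $s$ of the stated size.

For (a), symmetrization costs a factor $2$. The contraction inequality for the $1$-Lipschitz map $t\mapsto t^+$ costs another factor $2$; see~\cite[Theorem 4.12]{LT}. So (a) follows from \eqref{eq:rad}.

For (b), write $g$ as the mean of a random generator of $Y$, and draw independent copies $g_1,\dots,g_s$. By symmetrization,
\[
\E\max_{u\in X}\Big|\frac1s\sum_ig_i(u)-g(u)\Big|\le2\,\E\max_{u\in X}\Big|\frac1s\sum_i\sigma_ig_i(u)\Big|.
\]
Condition on the $g_i$ and absorb their signs into the $\sigma_i$. The sum splits into constant terms and terms $\sigma_iw(x_i,u)=\sigma_iw(u,x_i)$. Each part can be padded to $s$ terms of its own form, which by Jensen's inequality does not decrease its expected maximum. By \eqref{eq:rad}, each part then contributes at most $\delta/8$. The right side is therefore at most $\delta/2$, and some outcome gives the required $g'$.
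\end{proof}

\end{document}
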